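\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Gorenstein $h$-vectors of socle degree six]
{The least codimension of a non-unimodal Gorenstein $h$-vector of socle degree six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in characteristic zero, a non-unimodal Gorenstein $h$-vector of socle degree six and codimension $r$ exists if and only if $r\geq 8$. The corresponding threshold was known in socle degrees four and five. We show more precisely that, in codimension at most seven, the Gorenstein $h$-vectors of socle degree six or seven are exactly the SI-sequences.

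We also prove that all Gorenstein $h$-vectors of codimension five and socle degree at most nine are unimodal.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=A_0\oplus\dots\oplus A_e$, with $A_e\neq0$, be a standard graded artinian Gorenstein algebra over a field $k$. Its {\em $h$-vector} is $(h_0,\dots,h_e)$, where $h_j=\dim_k A_j$. The integers $e$ and $r=h_1$ are the {\em socle degree} and the {\em codimension} of $A$. Duality gives $h_j=h_{e-j}$, so the $h$-vector is {\em unimodal} precisely when its first half is non-decreasing. It is an {\em SI-sequence} if the first difference of its first half is the Hilbert function of a standard graded algebra.

Every SI-sequence is a Gorenstein $h$-vector \cite{Ha}, and Stanley \cite{St} proved the converse in codimension at most three. In the same paper he found the non-unimodal Gorenstein $h$-vector $(1,13,12,13,1)$. Bernstein and Iarrobino \cite{BI} then gave a non-unimodal example of codimension five and socle degree sixteen, and Boij and Laksov \cite{BL} constructed many more. In these examples a small codimension comes with a large socle degree, which leads to the following problem.

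\begin{problem}\label{prob}
For a given socle degree $e$, find the least codimension $r(e)$ of a non-unimodal Gorenstein $h$-vector.
\end{problem}

The problem is meaningful for $e\geq4$. Migliore and Zanello \cite{MZ} proved that $r(4)=13$ and $r(5)=17$. Higher socle degrees were studied by Ahn and Shin \cite{AS}. Stanley's construction gives upper bounds for $r(e)$, but, to our knowledge, the exact value has not been determined for any $e\geq6$. Our main result settles the first open case.

\begin{theorem}\label{thm-intro}
Assume that $k$ has characteristic zero.
\begin{itemize}
\item[(a)] A non-unimodal Gorenstein $h$-vector of socle degree six and codimension $r$ exists if and only if $r\geq8$.
\item[(b)] If $e\in\{6,7\}$ and $r\leq7$, then the Gorenstein $h$-vectors of socle degree $e$ and codimension $r$ are exactly the SI-sequences with these invariants.
\item[(c)] Every Gorenstein $h$-vector of codimension at most five and socle degree at most nine is unimodal.
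\end{itemize}
\end{theorem}

The examples needed in (a) come from Stanley's construction. The first one is
\[
(1,8,21,20,21,8,1),
\]
and the new assertion is that its codimension cannot be lowered. We do not solve Problem \ref{prob} for $e\geq7$; see Remark \ref{rem-open}.

The proof has two steps. By an argument of Migliore, Nagel and Zanello \cite{MNZ}, a drop in the first half of the $h$-vector produces a non-zero element of $A$ that is killed by two general linear forms. We differentiate this element with respect to the two forms. In the range that we consider, this shows that one graded component of the ideal of $A$ vanishes on a plane (Proposition \ref{prop-plane}). If $\fa$ is the ideal of this plane, the drop forces $\fa^2A$ to be large. In the second step we bound $\fa^2A$ from above, by means of a small self-dual quotient of $\fa A$ and a commutative algebra of self-adjoint operators acting on it.

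Section \ref{sec-prel} contains the tools. Unimodality is proved in Section \ref{sec-uni}, and the proof of Theorem \ref{thm-intro} is completed in Section \ref{sec-SI}.

\section{Preliminary results}\label{sec-prel}

Throughout, $k$ has characteristic zero. Extending the field does not change $h$-vectors, so in proving restrictions on them we may assume that $k$ is algebraically closed. We write $A=R/I$, where $R=k[x_1,\dots,x_r]$ and $r=h_1$. For a subvariety $X\subset\PP^{r-1}$ we denote by $I_X$ its ideal and by $h_X$ its Hilbert function. We set
\[
\tau_j=\binom{j+2}{2},
\]
which is the Hilbert function of a plane.

We identify $A_e$ with $k$. Multiplication then gives perfect pairings $A_j\times A_{e-j}\to k$, and the annihilator of a homogeneous ideal of $A$ is its orthogonal complement. If $0\neq z\in A_i$, then $R/(I:z)$ is Gorenstein of socle degree $e-i$.

We will use the following observation several times. Let $P$ be a point, and let $0\neq z\in A_i$ satisfy $I_Pz=0$. The functional $G\mapsto Gz$ on $R_{e-i}$ is then a non-zero multiple of evaluation at $P$. Hence $I_{e-i}$ vanishes at $P$, and $z$ is determined by $P$ up to a scalar.

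Our first lemma is taken from the proof of \cite[Theorem 3.1]{MNZ}. We include the argument, which is valid in every codimension.

\begin{lemma}\label{lem-two}
Suppose that $h_i>h_{i+1}$ and $2i+2\leq e$. Assume that $R/(I:L)$ has a unimodal $h$-vector for a general linear form $L$. Then, for general linear forms $L_1,L_2$, some non-zero element of $A_i$ is killed by both $L_1$ and $L_2$.
\end{lemma}

\begin{proof}
Put $m=e-i$. Let $b$ and $c$ be the Hilbert functions of $R/(I:L_1)$ and $A/L_1A$, so that $c_j=h_j-b_{j-1}$. Since $b$ is symmetric and unimodal of socle degree $e-1$, and $2m\geq e+2$, we have $b_{m-2}\geq b_{m-1}$. As $h_m>h_{m-1}$, it follows that $c_m>c_{m-1}$. Thus $[A/(L_1,L_2)A]_m\neq0$, and the claim follows by duality.
\end{proof}

Next we let the linear forms vary. Differentiating such a relation is a familiar device; compare the socle lemma of Huneke and Ulrich \cite{HU} and the proof of the Gordan--Noether theorem in \cite{BFP}. We need to keep track of the derivatives of all orders.

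\begin{lemma}\label{lem-diff}
Let $M$ be a graded $R$-module of finite length, let $s\in\{1,2\}$, and let $U\subset R_1^s$ be a non-empty open set. Let $z_1,\dots,z_n:U\to M_j$ be regular maps. For $\mathbf L\in U$, let $Z(\mathbf L)$ be the span of the $z_\mu(\mathbf L)$, and assume that it is killed by the $s$ linear forms in $\mathbf L$. Let $N\subset M_j$ be the sum of all the spaces $Z(\mathbf L)$. Then, for every $\mathbf L\in U$,
\[
\dim N\geq
\begin{cases}
\sum_{a\geq0}\dim R_aZ(\mathbf L) & \text{if } s=1,\\[3pt]
\sum_{a\geq0}(a+1)\dim R_aZ(\mathbf L) & \text{if } s=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
We treat $s=2$; for $s=1$, omit $L_2$ throughout. Let $z$ be one of the $z_\mu$. Let $D$ be the composition of $\alpha$ derivatives with respect to $L_1$, in directions $v_1,\dots,v_\alpha\in R_1$, and $\beta$ derivatives with respect to $L_2$, in directions $w_1,\dots,w_\beta\in R_1$. Applying $D$ to the identity $L_1z=0$ gives
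\[
L_1\,Dz=-\sum_{\nu=1}^{\alpha} v_\nu\, D_\nu z,
\]
where $D_\nu$ is obtained from $D$ by omitting the derivative in the direction $v_\nu$. There is a similar identity for $L_2$. By induction,
\begin{gather*}
L_1^{\alpha+1}Dz=L_2^{\beta+1}Dz=0,\\
L_1^\alpha L_2^\beta\, Dz=(-1)^{\alpha+\beta}\,\alpha!\,\beta!\;v_1\cdots v_\alpha w_1\cdots w_\beta\, z.
\end{gather*}

Fix $\mathbf L$. Let $N^{(a)}\subset N$ be spanned by the values at $\mathbf L$ of all derivatives of order at most $a$ of the $z_\mu$, and put $N^{(-1)}=0$. Consider the linear map
\[
N^{(a)}\longrightarrow M_{j+a}^{\,a+1},\qquad y\longmapsto (L_1^\alpha L_2^\beta\, y)_{\alpha+\beta=a}.
\]
By the above identities it kills $N^{(a-1)}$, and its image is the direct sum of $a+1$ copies of $R_aZ(\mathbf L)$. Summing over $a$ gives the result.
\end{proof}

\begin{lemma}\label{lem-base}
Let $i+m=e$ with $0\leq i<m$. Suppose that $I_m$ vanishes on an irreducible variety $X$ of positive dimension, and put $J=(0:_A I_X)$. Then, for $i\leq j\leq m$,
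\[
\dim[A/I_XA]_j=h_X(j),\qquad \dim J_j=h_X(e-j),\qquad J_j\subset[I_XA]_j.
\]
In particular, $h_i\geq h_X(i)+h_X(m)$.
\end{lemma}

\begin{proof}
Since $I_X$ is saturated, $I_j\subset I_X$ for all $j\leq m$. This gives the first equality, and the second follows by duality.

For $P\in X$, evaluation at a vector representing $P$ is a functional on $A_m$. It is given by multiplication by some $z_P\in A_i$, and $I_Pz_P=0$. If $P\neq P'$, then $z_Pz_{P'}$ is killed by every linear form. Its degree is $2i<e$, so it is zero. By continuity, $z_P^2=0$ as well.

For $i\leq j\leq m$, the space $J_j$ is spanned by the elements that represent evaluation on $A_{e-j}$ at the points of $X$. These are multiples of the $z_P$. Hence $J_jJ_{e-j}=0$, that is, $J_j\subset (J_{e-j})^\perp=[I_XA]_j$.
\end{proof}

We can now carry out the first step of the proof.

\begin{proposition}\label{prop-plane}
Let $i+m=e$ with $1\leq i<m$. Assume that, for general linear forms $L_1,L_2$, some non-zero element of $A_i$ is killed by both. If
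\begin{equation}\label{eq-small}
h_i<\min\left\{\frac{(m+2)(3m-1)}{2},\ \ m(m+2)+(i+1)^2\right\},
\end{equation}
then $I_m$ vanishes on a plane.
\end{proposition}

\begin{proof}
There are a non-empty open set $U\subset R_1^2$ and a nowhere zero regular map $z:U\to A_i$ with $L_1z(\mathbf L)=L_2z(\mathbf L)=0$. After shrinking $U$, the numbers $\eta_a=\dim R_az(\mathbf L)$ do not depend on $\mathbf L$. They form a Gorenstein $h$-vector $(\eta_0,\dots,\eta_m)$. Put $p=\eta_1=\eta_{m-1}$. The linear forms that kill $z(\mathbf L)$ define a linear subspace $\Lambda(\mathbf L)\subset\PP^{r-1}$ of dimension $p-1$, on which $L_1$ and $L_2$ vanish.

By Macaulay's theorem, if $\eta_a\leq a$, then $\eta$ is non-increasing from degree $a$ on. Hence
\[
\eta_a\geq\min\{p,3\}\qquad\text{for } 1\leq a\leq m-1.
\]
Let $N\subset A_i$ be the span of the values of $z$. Lemma \ref{lem-diff} and the symmetry of $\eta$ give
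\begin{equation}\label{eq-count}
\dim N\geq\sum_{a=0}^m(a+1)\eta_a=\frac{m+2}{2}\sum_{a=0}^m\eta_a.
\end{equation}
If $p\geq3$, the last sum is at least $3m-1$, which contradicts \eqref{eq-small}.

Suppose that $p=2$. Then \eqref{eq-count} gives $\dim N\geq m(m+2)$. Two general linear forms have no common zero on a given line. Thus the lines $\Lambda(\mathbf L)$ and $\Lambda(\mathbf L')$ are disjoint for a general pair $(\mathbf L,\mathbf L')$. The product $z(\mathbf L)z(\mathbf L')$ is then killed by all linear forms and has degree $2i<e$, so it vanishes. It follows that $N\cdot N=0$. Hence $N$ is orthogonal to $R_{m-i}N\subset A_m$. We apply Lemma \ref{lem-diff} to the maps $Gz$, where $G$ runs through a basis of $R_{m-i}$, and obtain
\[
\dim R_{m-i}N\geq\sum_{a=0}^{i}(a+1)\eta_{m-i+a}\geq(i+1)^2.
\]
Therefore $h_i\geq m(m+2)+(i+1)^2$, again contradicting \eqref{eq-small}.

We conclude that $p=1$. So $\Lambda(\mathbf L)$ is a point, and $I_m$ vanishes there. Thus the zero locus of $I_m$ meets a general linear subspace of codimension two, and so it contains an irreducible surface $X$. If $X$ is not a plane, its general projection to $\PP^3$ is a surface of degree at least two, whence $h_X(j)\geq(j+1)^2$ for all $j\geq 0$. Lemma \ref{lem-base} then gives $h_i\geq(i+1)^2+(m+1)^2$, which is excluded by \eqref{eq-small}.
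\end{proof}

For the second step we need a fact from linear algebra.

\begin{lemma}\label{lem-comm}
Let $V$ be a vector space of dimension $\lambda\leq7$ with a non-degenerate symmetric bilinear form. Let $\cC$ be a commutative algebra of self-adjoint operators on $V$ that contains the identity. Then $\dim\cC\leq\lambda$ if $\lambda\leq5$, and $\dim\cC\leq\lambda+1$ in all cases.
\end{lemma}

\begin{proof}
We use induction on $\lambda$, the case $\lambda\leq1$ being clear. The idempotents of $\cC$ decompose $V$ orthogonally, and at most one summand has dimension greater than five. So we may assume that $\cC$ is local, with maximal ideal $\fn$. The socle of $V$ is $S=(\fn V)^\perp$. If $S$ contains a non-isotropic vector, then $\cC$ acts faithfully on its orthogonal complement, and we conclude by induction. Otherwise $S$ is isotropic, so $S\subset\fn V$. The minimal number of generators of $V$ is then
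\[
g=\dim V/\fn V=\dim S\leq\lambda/2.
\]

Suppose that $g\leq2$, and let $u,v$ generate $V$. The map $T\mapsto(Tu,Tv)$ embeds $\cC$ in $V\oplus V$. This space carries the symplectic form
\[
\big((a,b),(a',b')\big)\longmapsto\langle a,b'\rangle-\langle b,a'\rangle .
\]
The image of $\cC$ is isotropic, because $\langle Tu,T'v\rangle=\langle Tv,T'u\rangle$ for $T,T'\in\cC$. Hence $\dim\cC\leq\lambda$.

Suppose that $g=3$, so that $\lambda\in\{6,7\}$. If $T\in\fn$ satisfies $TV\subset S$, then $\langle Tu,v\rangle$ is a symmetric form on $V/\fn V$, and this form determines $T$. Such operators therefore span a space of dimension at most six. If $\lambda=6$, then $\fn V=S$, and so $\dim\cC\leq7$. If $\lambda=7$, then $\fn V/S$ is one-dimensional and non-degenerate; identify it isometrically with $k$. Each $T\in\fn$ induces a functional $\theta_T:V\to\fn V/S$, and
\[
\theta_T(u)\,\theta_{T'}(v)=\langle Tu,T'v\rangle=\langle T'u,Tv\rangle=\theta_{T'}(u)\,\theta_T(v).
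\]
Thus the $\theta_T$ span a space of dimension at most one, and $\dim\cC\leq1+6+1$.
\end{proof}

\section{Unimodality}\label{sec-uni}

\begin{theorem}\label{thm-uni}
Let $A$ be an artinian Gorenstein algebra of codimension $r$ and socle degree $e$. If $r\leq7$ and $e\leq7$, or if $r\leq5$ and $e\leq9$, then the $h$-vector of $A$ is unimodal.
\end{theorem}

\begin{proof}
Let $A$ be a counterexample of least socle degree. Then $h_i>h_{i+1}$ for some $i\geq1$ with $2i+2\leq e$. Put $m=e-i$. By minimality, Lemma \ref{lem-two} applies. Every non-zero $z\in A_i$ satisfies $R_az\neq0$ for $0\leq a\leq m$, so Lemma \ref{lem-diff} gives $h_i\geq\tau_m\geq10$. This rules out $i=1$. Two possibilities remain:
\begin{itemize}
\item $i=2$, $m\geq4$ and $h_2\leq28$;
\item $i=3$, $m\geq5$, $r\leq5$ and $h_3\leq35$.
\end{itemize}
The right-hand side of \eqref{eq-small} is at least $33$ in the first case, and at least $49$ in the second. By Proposition \ref{prop-plane}, $I_m$ vanishes on a plane. Its ideal $\fa$ is generated by $t=r-3$ linear forms. Lemma \ref{lem-base} shows that
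\[
\lambda:=h_i-\tau_i-\tau_m\geq0.
\]
Moreover, $\dim[R/\fa^2]_i=\tau_i+t\,\tau_{i-1}$. Hence
\[
\rho:=\dim[\fa^2A]_i\geq\lambda+\tau_m-t\,\tau_{i-1}.
\]
We are left with the following three situations:
\begin{equation}\label{eq-table}
\begin{array}{c|c|c|c|l}
e & (i,m) & t & \lambda & \quad\rho\\ \hline
6 & (2,4) & \leq4 & \leq7 & \geq\lambda+3\\
7 & (2,5) & \leq4 & \leq1 & \geq\lambda+9\\
8 & (3,5) & \leq2 & \leq4 & \geq\lambda+9
\end{array}
\end{equation}
In each of them we will contradict the lower bound for $\rho$.

Put $J=(0:_A\fa)$ and
\[
M=\fa A/(J\cap\fa A).
\]
We record the properties of this module that we need.
\begin{itemize}
\item Since $J\cdot\fa A=0$, multiplication induces a product $M\times M\to A$.
\item This product gives perfect pairings $\langle\ ,\ \rangle:M_j\times M_{e-j}\to k$, because $J$ is the orthogonal complement of $\fa A$.
\item The module $M$ is generated in degree one. By duality, every non-zero $w\in M_i$ therefore satisfies
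\begin{equation}\label{eq-long}
R_aw\neq0\qquad\text{for } 0\leq a\leq m-1.
\end{equation}
\item By Lemma \ref{lem-base}, $\dim M_j=h_j-\tau_j-\tau_{e-j}$ for $i\leq j\leq m$. In particular, $\dim M_i=\lambda$.
\end{itemize}

\medskip
\noindent{\bf Case 1:} $e=7$.

Let $u\in\fa_1$. Since $\dim M_2\leq1$, the linear forms that kill the class of $u$ in $M$ form a subspace of codimension at most one in $R_1$. So there is a point $P$ with $I_Pu=0$ in $M$. Then $I_P$ kills the subspace $u\,\fa_1$ of $A_2$, and hence this subspace has dimension at most one. Letting $u$ run through a basis of $\fa_1$, we get $\rho\leq t\leq4$. This contradicts \eqref{eq-table}.

\medskip
From now on $e=2i+2$. Since $\tau_i+\tau_{i+2}=2\tau_{i+1}+1$ and $h_{i+1}\leq h_i-1$, we have
\begin{equation}\label{eq-flat}
\dim M_{i+1}\leq\dim M_i=\lambda.
\end{equation}
Let $L$ be a general linear form.

\medskip
\noindent{\bf Case 2:} $e$ is even and $\times L:M_i\to M_{i+1}$ is injective.

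By \eqref{eq-flat} this map is bijective, and by duality so is $\times L:M_{i+1}\to M_{i+2}$. For $x\in R_1$ we define an operator $T_x$ on $M_{i+1}$ by
\[
T_x(Lw)=xw\qquad(w\in M_i).
\]
(Operators of this kind are standard in the study of Hankel matrices; see, e.g., \cite{BCMT}.) Note that $L\,T_x(y)=xy$ for all $y\in M_{i+1}$. Thus
\[
L\,T_xT_{x'}(Lw)=xx'w,\qquad \langle T_x(Lw),Lw'\rangle=xLww'.
\]
The first identity shows that the $T_x$ commute, and the second that they are self-adjoint. Let $\cC$ be the algebra that they generate. It contains the identity, which is $T_L$. We write $G\mapsto G(T)$ for the homomorphism $R\to\cC$ that sends $x$ to $T_x$.

Let $u\in\fa_1$. Repeated use of the definition gives $Q(T)(L^iu)=Qu$ for every $Q\in R_i$. Since $R_{2i}=R_iR_i$, self-adjointness yields
\[
Guv=\langle G(T)(L^iu),\,L^iv\rangle\qquad\text{for all } G\in R_{2i} \text{ and } u,v\in\fa_1.
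\]
Now let $F\in R_m$ satisfy $F(T)=0$. We apply the last identity with $G\in F\cdot R_{i-2}$, and find that $F$ is orthogonal to $[\fa^2A]_i$. The orthogonal complement of $[\fa^2A]_i$ has codimension $\rho$ in $R_m$. Hence, by Lemma \ref{lem-comm},
\[
\rho\leq\dim\cC\leq\lambda+1,
\]
which contradicts \eqref{eq-table}.

\medskip
\noindent{\bf Case 3:} $e$ is even and $Z=\ker(\times L:M_i\to M_{i+1})$ is not zero.

Lemma \ref{lem-diff} and \eqref{eq-long} give $\lambda\geq m$. By \eqref{eq-table}, this forces $e=6$, $i=2$ and $m=4$.

\smallskip
\noindent{\bf Claim:} There are a point $P$ on the hyperplane $L=0$ and a non-zero $w\in M_2$ such that $I_Pw=0$.
\smallskip

Put $\gamma=\dim Z$, and let $Z'$ be the kernel of $\times L:M_3\to M_4$. The space $Z'$ is dual to $M_3/LM_2$, so $\dim Z'\leq\gamma$ by \eqref{eq-flat}. Clearly $R_1Z\subset Z'$. A second general linear form $L'$ is injective on $Z$, since otherwise Lemma \ref{lem-diff} and \eqref{eq-long} would give $\lambda\geq1+2+3+4$. Therefore
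\[
L'Z=R_1Z=Z'.
\]
Applying Lemma \ref{lem-diff} with $s=1$ to a basis of $Z$, we now get $7\geq\lambda\geq2\gamma+2$. So $\gamma\leq2$.

For $x\in R_1$, define an operator $S_x$ on $Z$ by $xz=L'S_x(z)$. We show that these operators have a common eigenvector. If they do not, then $\gamma=2$ and two of them do not commute. Since $(L')^2S_xS_{x'}(z)=xx'z$, the image of their commutator contains an element $z\neq0$ with $(L')^2z=0$. As $z$ is not a common eigenvector, $z$ and $S_x(z)$ span $Z$ for some $x$. But $(L')^3S_x(z)=x(L')^2z=0$. It follows that $R_3Z=(L')^3Z=0$, contrary to \eqref{eq-long}.

If $w$ is a common eigenvector, then $R_1w$ is one-dimensional. The linear forms that kill $w$ thus generate the ideal of a point, and $L$ is among them. This proves the Claim.

\smallskip
Consider the closed set
\[
\{(P,[w])\in\PP^{r-1}\times\PP(M_2)\ \mid\ I_Pw=0\}.
\]
By the Claim, its projection to $\PP^{r-1}$ meets a general hyperplane, and so is infinite. Hence the set contains an irreducible curve $\Gamma$ on which $P$ is not constant. Let $(P,[w])$ and $(P',[w'])$ be points of $\Gamma$ with $P\neq P'$. Then $ww'\in A_4$ is killed by all linear forms, so $ww'=0$. By continuity, the same holds for any two points of $\Gamma$. Thus the sum $N\subset M_3$ of the spaces $R_1w$, taken over $\Gamma$, is isotropic. In particular, $\dim N\leq3$.

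Choose four points $(P_\nu,[w_\nu])$ of $\Gamma$ with distinct $P_\nu$, and let $n_\nu$ span $R_1w_\nu$. The surjection $\fa_1\otimes R_2\to M_3$ and the pairing allow us to regard elements of $M_3$ as functionals on $\fa_1\otimes R_2$. Since $I_{P_\nu}n_\nu=0$, we have
\[
n_\nu=\xi_\nu\otimes\operatorname{ev}_{P_\nu},
\]
where $\xi_\nu$ is a non-zero functional on $\fa_1$ and $\operatorname{ev}_{P_\nu}$ is evaluation at a vector representing $P_\nu$. Three distinct points impose independent conditions on quadrics, so any three of the $n_\nu$ are independent. Hence $\dim N=3$, and
\[
n_4=c_1n_1+c_2n_2+c_3n_3\qquad\text{with } c_1c_2c_3\neq0.
\]
Put $W=\ker\xi_4$. For $u\in W$, this relation gives
\[
\sum_{\nu=1}^3c_\nu\,\xi_\nu(u)\operatorname{ev}_{P_\nu}=0,
\]
and so $\xi_\nu(u)=0$ for all $\nu$. In other words, the image of $W\otimes R_2$ in $M_3$ lies in $N^\perp$.

As $N$ is isotropic, we have $6\leq\dim M_3\leq\lambda\leq7$. By \eqref{eq-table}, then, $\rho\geq9$. Since $\rho\leq\binom{t+1}{2}$, we get $t=4$ and $\dim W=3$. Furthermore, $\dim N^\perp/N\leq1$. So there is a functional $\theta$ on $W\otimes R_2$ such that
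\[
uu'qq'=\theta(u\otimes q)\,\theta(u'\otimes q')\qquad\text{for all } u,u'\in W \text{ and } q,q'\in R_2.
\]

We claim that $\theta$ vanishes on $W'\otimes R_2$ for some two-dimensional subspace $W'\subset W$. This is clear if $\theta=0$. Otherwise choose $u_0,q_0$ with $\theta(u_0\otimes q_0)\neq0$, and let $W'=\{u\in W\mid\theta(u\otimes q_0)=0\}$. For $u\in W'$ and $q\in R_2$ we then have
\[
\theta(u\otimes q)\,\theta(u_0\otimes q_0)=uu_0qq_0=\theta(u\otimes q_0)\,\theta(u_0\otimes q)=0,
\]
as claimed.

It follows that $W'W$ is orthogonal to $R_2R_2=R_4$, and hence is contained in $I$. But $W'W$ is a five-dimensional subspace of the ten-dimensional space $[\fa^2]_2$. Therefore $\rho\leq5$, which contradicts $\rho\geq9$ and completes the proof.
\end{proof}

\section{SI-sequences and sharpness}\label{sec-SI}

To pass from unimodality to the SI condition, we need injectivity in degree one.

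\begin{lemma}\label{lem-inj}
If $r\leq7$ and $e\geq6$, then $\times L:A_1\to A_2$ is injective for a general linear form $L$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a nowhere zero regular map $z$ from a non-empty open subset of $R_1$ to $A_1$ with $Lz(L)=0$. For general $L$, let $(\eta_0,\dots,\eta_{e-1})$ be the $h$-vector of $R/(I:z(L))$. By Lemma \ref{lem-diff}, the sum of its entries is at most $r$. If $\eta_1\geq2$, then symmetry and Macaulay's theorem give $\eta_a\geq2$ for $1\leq a\leq e-2$. The sum is then at least $2e-2\geq10$, which is impossible.

Thus $\eta_1=1$, and $z(L)$ is killed by the ideal of a point on the hyperplane $L=0$. So the zero locus of $I_{e-1}$ meets a general hyperplane, and hence contains an irreducible curve $X$. Lemma \ref{lem-base} now gives
\[
r\geq h_X(1)+h_X(e-1)\geq2+e\geq8,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
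Part (c) and the ``only if'' half of (a) are contained in Theorem \ref{thm-uni}.

For (b), let $c$ be the Hilbert function of $A/LA$, where $L$ is a general linear form. By Lemma \ref{lem-inj} and Theorem \ref{thm-uni},
\[
h_1-h_0=c_1,\qquad h_2-h_1=c_2,\qquad 0\leq h_3-h_2\leq c_3.
\]
Hence $(1,\,h_1-h_0,\,h_2-h_1,\,h_3-h_2)$ is the Hilbert function of a quotient of $A/LA$. Since $\lfloor e/2\rfloor=3$, the $h$-vector of $A$ is an SI-sequence. Conversely, every SI-sequence is a Gorenstein $h$-vector by \cite{Ha}.

It remains to recall the examples for (a). Let $G_1,\dots,G_5$ be general quintics in three variables. They form the inverse system of a compressed level algebra \cite{FL,Ia}, whose $h$-vector is
\[
(g_0,\dots,g_5)=(1,3,6,10,15,15,5).
\]
As in \cite[Example 4.3]{St}, the trivial extension of this algebra by its canonical module is Gorenstein, with $h_j=g_j+g_{6-j}$, where $g_6=0$. This gives $(1,8,21,20,21,8,1)$. Its dual generator is $U_1G_1+\dots+U_5G_5$, where the $U_\nu$ are new variables. Adding the sixth power of a further variable raises each of $h_1,\dots,h_5$ by one. Thus
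\[
(1,\ r,\ r+13,\ r+12,\ r+13,\ r,\ 1)
\]
is a Gorenstein $h$-vector for every $r\geq8$.
\end{proof}

\begin{remark}\label{rem-open}
The same construction, applied to seven general ternary sextics and to four general ternary septics, gives the Gorenstein $h$-vectors
\[
(1,10,27,25,25,27,10,1)\quad\text{and}\quad(1,7,18,31,30,31,18,7,1).
\]
Together with Theorem \ref{thm-uni}, they show that $8\leq r(7)\leq10$ and $6\leq r(8)\leq7$. Likewise, by Theorem \ref{thm-uni} and \cite{BI}, the least socle degree of a non-unimodal Gorenstein $h$-vector of codimension five lies between $10$ and $16$. We do not know the exact values. In the undecided cases the module $M$ can be larger than the arguments of Section \ref{sec-uni} allow.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} J.~Ahn and Y.~S.~Shin, {\em Nonunimodal Gorenstein sequences of higher socle degrees}, J. Algebra {\bf 477} (2017), 239--277.

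\bibitem{BI} D.~Bernstein and A.~Iarrobino, {\em A nonunimodal graded Gorenstein Artin algebra in codimension five}, Comm. Algebra {\bf 20} (1992), 2323--2336.

\bibitem{BL} M.~Boij and D.~Laksov, {\em Nonunimodality of graded Gorenstein Artin algebras}, Proc. Amer. Math. Soc. {\bf 120} (1994), 1083--1092.

\bibitem{BCMT} J.~Brachat, P.~Comon, B.~Mourrain and E.~Tsigaridas, {\em Symmetric tensor decomposition}, Linear Algebra Appl. {\bf 433} (2010), 1851--1872.

\bibitem{BFP} D.~Bricalli, F.~F.~Favale and G.~P.~Pirola, {\em A theorem of Gordan and Noether via Gorenstein rings}, Selecta Math. (N.S.) {\bf 29} (2023), Paper No. 74.

\bibitem{FL} R.~Fr\"oberg and D.~Laksov, {\em Compressed algebras}, in: Complete Intersections (Acireale, 1983), Lecture Notes in Math. {\bf 1092}, Springer, 1984, 121--151.

\bibitem{Ha} T.~Harima, {\em Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc. {\bf 123} (1995), 3631--3638.

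\bibitem{HU} C.~Huneke and B.~Ulrich, {\em General hyperplane sections of algebraic varieties}, J. Algebraic Geom. {\bf 2} (1993), 487--505.

\bibitem{Ia} A.~Iarrobino, {\em Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. {\bf 285} (1984), 337--378.

\bibitem{MNZ} J.~Migliore, U.~Nagel and F.~Zanello, {\em A characterization of Gorenstein Hilbert functions in codimension four with small initial degree}, Math. Res. Lett. {\bf 15} (2008), 331--349.

\bibitem{MZ} J.~Migliore and F.~Zanello, {\em Stanley's nonunimodal Gorenstein $h$-vector is optimal}, Proc. Amer. Math. Soc. {\bf 145} (2017), 1--9.

\bibitem{St} R.~P.~Stanley, {\em Hilbert functions of graded algebras}, Adv. Math. {\bf 28} (1978), 57--83.

\end{thebibliography}

\end{document}
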